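# Identifying Nonseparable Selection Models with an Unknown Selection Function: An Analytic Continuation Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that demand is nonparametrically identified from data that record only the chosen alternative and its price. The number of alternatives is arbitrary, the selection function is unknown, and offers may be correlated with each other and with tastes. Identification comes from an instrument that shifts the offer distributions while preserving the joint law of tastes and offer ranks. Arbitrarily small variation in the location and scale of each seller's offers suffices, and so does a generic scalar instrument. The argument uses an analyticity condition that is automatic for independent exogenous offers and that also holds when each seller's pricing index contains independent Gaussian noise. No proxies for unobserved types and no contraction condition are needed. For exogenous offers we also identify their joint distribution, under an explicit condition on demand that is sharp with two sellers. In analytic models with $d$ parameters, $d+1$ instrument values almost always identify demand.

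**Keywords:** Sample Selection, Nonseparable Models, Transaction Prices, Nonparametric Identification, Completeness, Copulas, Roy Models.

**JEL Codes:** C14, C24, C26, C35, L11.

## 1 Introduction

In insurance, lending and other markets with personalized prices, the data usually show what a customer bought and what she paid, but not the offers she rejected. Wage data have the same form. A low accepted price may mean that sellers often quote low prices, or that buyers reject high ones. The basic question is whether the data can separate these two explanations.

Wu and Xin (2024) answer half of this question. They take the selection function as given and offers as conditionally independent, and they recover the offer distributions under a contraction condition or a logit-type restriction. To estimate the selection function, they give it a parametric form and assume that its parameters are identified (their Assumption 3). Dependence among offers, or between offers and tastes, must run through a latent type for which the researcher has proxies.

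This paper treats the selection function, the offer distributions and the dependence as jointly unknown. The researcher has an instrument that moves offers but not preferences, such as a cost shifter. She does not know how it moves them, and it may affect all sellers at once. We obtain three results.

1. **Demand is nonparametrically identified** at every price vector, for any number of alternatives and without proxies, even when offers are mutually dependent and endogenous (Theorem 2). In Wu and Xin's model, the selection function and the offer distributions are therefore identified together (Corollary 1).
2. **The joint distribution of exogenous offers is identified**, although no two offers are ever seen together (Theorem 3). This requires an explicit departure from logit substitution. With two sellers, the requirement cannot be weakened.
3. **Parametric models need few instrument values.** With $d$ parameters, almost every configuration of $d+1$ offer distributions identifies demand (Theorem 4).

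The idea is as follows. For any candidate model, the accepted prices determine the offer distributions, and the $J$ market shares are left over as restrictions. We show that these restrictions are analytic in the true offer distributions, even if demand is not analytic in prices. A candidate that satisfies them on a small piece of an analytic family of offer distributions must then satisfy them on the whole family and at its limits. The limits include markets without price dispersion, where no price is missing and shares reveal demand. Such markets need not occur in the data, even approximately.

**Related Literature.** Besides Wu and Xin (2024), the closest work is D'Haultfœuille (2010). He identifies an unknown, outcome-dependent selection probability from a complete instrument that affects selection only through the outcome; see also Miao and Tchetgen Tchetgen (2016). In our terms, this is the case of one seller with exogenous offers, where the identifying equation is linear. With several sellers, selection depends on several missing outcomes and the problem is nonlinear. Our completeness condition is a nonlinear counterpart of that in Newey and Powell (2003), and our genericity result is in the spirit of Andrews (2017).

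Nonparametric identification results for demand, such as Berry and Haile (2014, 2024), take the price menu as observed. So does Wang (2026) for endogenously assigned menus of alternatives. D'Haultfœuille, Durrmeyer and Février (2019) handle unobserved prices through a model of seller conduct. In Roy-type models, Heckman and Honoré (1990), D'Haultfœuille and Maurel (2013) and Kim (2026) use additively separable outcome equations. Arellano and Bonhomme (2017) allow a nonseparable outcome under binary selection, using a variable that shifts selection and is excluded from the outcome. Extrapolation through an analytic copula appears in their work.

Our inversion lemma builds on two earlier ideas: substitution patterns make demand invertible (Berry, Gandhi and Haile, 2013), and a known copula identifies the marginals of competing risks (Zheng and Klein, 1995). Under deterministic selection the copula itself is not identified when the marginals are unrestricted (Tsiatis, 1975). Theorem 3 shows that probabilistic selection changes this. The dimension count behind Theorem 4 follows Sontag (2002).

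**Outline.** Section 2 presents the model and the identification results. Section 3 treats estimation, and Section 4 concludes. Proofs are in the appendix.

## 2 Model and Main Results

We hold fixed all covariates that enter preferences. The alternatives are $0,1,\dots,J$, where $0$ is an outside option that may be absent. Write $[J]=\{1,\dots,J\}$. Each price lies in a compact interval, which we rescale to $[0,1]$, and $\mathcal P=[0,1]^J$. Let $\mathcal G$ be the set of collections $G=(G_1,\dots,G_J)$ of CDFs on $[0,1]$.

At instrument value $z\in\mathcal Z$, offers have unknown marginals $G^z\in\mathcal G$. An agent has a vector of ranks $U=(U_1,\dots,U_J)$, with uniform marginals and copula $C$. When the marginals are $G$, she is offered

$$P_j=q_j(U_j),\qquad q_j(a)=\inf\{s\in[0,1]:G_j(s)\ge a\}.$$

Facing prices $p$, an agent with ranks $u$ chooses $j$ with probability $f_j(p,u)$, where $\sum_{j=0}^Jf_j=1$. The dependence on $u$ allows sellers to price on information about tastes. We call offers *exogenous* if $f$ does not depend on $u$.

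A *structure* is a pair $\mathsf S=(C,f)$. Our exclusion restriction is that **the structure does not depend on $z$**. This is a joint version of the rank similarity condition of Chernozhukov and Hansen (2005).

The researcher observes the choice and the price of the chosen alternative. The data are therefore $H^z=H(G^z,\mathsf S)$, $z\in\mathcal Z$, where $H(G,\mathsf S)$ has components

$$H_j(s)=\mathbb E\big[f_j(P,U)\,1\{P_j\le s\}\big],\qquad s\in[0,1],\ j\in[J].$$

Thus $H_j(1)$ is the market share of $j$, and $H_j/H_j(1)$ is its selected price distribution. The *demand function* is

$$\sigma_j(p)=\mathbb E[f_j(p,U)],$$

the share of $j$ if everyone were offered $p$. With exogenous offers, $\sigma=f$.

Let $\mathcal M(\mathsf S)=\{H(G,\mathsf S):G\in\mathcal G\}$. A structure $\tilde{\mathsf S}$ *rationalizes* the data if $H^z\in\mathcal M(\tilde{\mathsf S})$ for every $z$. It may use any offer distributions to do so, chosen separately for each $z$.

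Every structure below, true or not, is required to satisfy three assumptions. For $R\subseteq[J]$, let $\partial_R$ take one derivative in each price $p_k$, $k\in R$.

**Assumption 1 (Substitutes).** For $k\in[J]$ and $l\in\{0,\dots,J\}\setminus\{k\}$, $f_l(p,u)$ is nondecreasing in $p_k$. The derivatives $\partial_Rf_l$ exist, are continuous in $p$, and are bounded by a $C$-integrable function of $u$.

The monotonicity holds in any random utility model in which each utility depends only on its own price and decreases in it. For wages, reverse the sign.

Next, fix an interval $I$, equal to either $(0,1)$ or $[0,1]$, and define

$$K_j(p,u)=\mathbb E\big[f_j(p,U)\,1\{U\le u\}\big].$$

**Assumption 2 (Analyticity in ranks).** There is a connected open set $O\subseteq\mathbb C$ containing $I$ with the following property. For each $j\in[J]$ and $A\subseteq[J]$, the function $K_j(p,(u_A,1_{-A}))$ extends from $\mathcal P\times I^A$ to $\mathcal P\times O^A$. The extension and its derivatives $\partial_R$ are jointly continuous, and holomorphic in $u_A$.

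**Assumption 3 (Overlap).** Let $\mathbf e_j$ be the $j$th unit vector. For all $j\in[J]$ and $a\in I$,

$$\underline m_j(a):=\frac{\partial}{\partial a}\,\mathbb E\big[f_j(\mathbf e_j,U)\,1\{U_j\le a\}\big]>0.$$

Overlap says that, at every rank, some agents choose $j$ even at its least favorable price vector.

We call $G$ *admissible* if the closure of $G_j([0,1))$ lies in $I$ for every $j$, and we assume that each true $G^z$ is admissible. If $I=[0,1]$, this is no restriction. If $I=(0,1)$, it requires offers to reach the price floor and the price cap with positive probability, however small.

**Proposition 1 (Two leading cases).**

*(i) Suppose offers are exogenous and independent, $f$ satisfies Assumption 1, and $f_j>0$ for $j\in[J]$. Then Assumptions 1–3 hold with $I=[0,1]$.*

*(ii) Let $x^*$ be a latent type with any distribution. Suppose choice probabilities $f^*(p,x^*)$ are positive for $j\in[J]$ and satisfy Assumption 1 with $x^*$ in place of $u$. Suppose that, for each $z$, seller $j$'s offer is a nondecreasing function of*

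$$V_j=\beta_j(x^*)+\varsigma_j\eta_j,$$

*where $\beta_j$ is any measurable function, $\varsigma_j>0$, and the $\eta_j$ are standard normal, independent of each other and of $x^*$. Then Assumptions 1–3 hold with $I=(0,1)$.*

*Proof.* See Appendix A.4.

Case (i) is the model of Wu and Xin conditional on their latent type, with substitutes imposed. It does not require $f$ to be analytic. Case (ii) lets a latent type of any dimension drive both offers and tastes, with no proxy for it.

### 2.1 A Continuation Principle

Let $\mathbb B$ be the space of bounded Borel functions on $[0,1)$ with the supremum norm. We regard $G$ as an element of $\mathbb B^J$, with the convention $G_j(1)=1$.

An *analytic family* is a real-analytic map $\gamma:\Lambda\to\mathbb B^J$ with admissible values, where $\Lambda$ is a connected open subset of a Banach space. A set $E\subsetneq\Lambda$ is *thin* if it is closed in $\Lambda$ and, near each of its points, equals the zero set of a real-analytic function. By the identity theorem, the interior of such a set is also closed, and hence empty. In finite dimensions, thin sets have Lebesgue measure zero.

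**Theorem 1 (Continuation).** *For any structures $\mathsf S,\tilde{\mathsf S}$ and any analytic family $\gamma$, the set*

$$E=\{\lambda\in\Lambda: H(\gamma(\lambda),\mathsf S)\in\mathcal M(\tilde{\mathsf S})\}$$

*is either thin or equal to $\Lambda$. In the second case, $H(G,\mathsf S)\in\mathcal M(\tilde{\mathsf S})$ for every $G$ in the weak closure of $\gamma(\Lambda)$.*

*Proof.* See Appendix A.2.

### 2.2 Identification of Demand

**Definition (Completeness).** The instrument is *$r$-complete* if there is an analytic family $\gamma$ such that:

1. the set $\{\lambda:\gamma(\lambda)=G^z\text{ for some }z\}$ is contained in no thin set;
2. the weak closure of $\gamma(\Lambda)$ contains every $G$ whose components each have at most $r$ support points.

This condition concerns only the true offer distributions. The researcher need not know the family, and competing structures are not confined to it.

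**Theorem 2 (Identification of demand).** *If the instrument is 1-complete, every structure that rationalizes the data has the true demand function on all of $\mathcal P$.*

**Corollary 1 (Joint identification).** *Suppose offers are known to be exogenous and independent, and the instrument is 1-complete. Then $f$ and every $G^z$ are nonparametrically identified, for any $J$.*

*Proofs.* See Appendix A.2.

**Interpreting the Completeness Condition.** Some variation is indispensable. Data from a single value of $z$ are rationalized by perfectly inelastic demand $\tilde f_j\equiv H_j(1)$ and independent offers $\tilde G_j=H_j/H_j(1)$. The next result shows that local variation is enough.

Let $F_j$ be a real-analytic CDF on $\mathbb R$. Let $\ell_j$ be continuous and strictly increasing on $[0,1]$, for instance the log of the unscaled price. Define the censored location–scale family

$$G_j(s)=F_j\!\left(\frac{\ell_j(s)-\mu_j}{\tau_j}\right),\qquad s<1,\quad \mu_j\in\mathbb R,\ \tau_j>0. \tag{1}$$

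Also let $\Lambda^*$ be the open subset of $C^1[0,1]^J$ on which each component takes values in $(0,1)$ and has a positive derivative. Restricted to $[0,1)$, its elements are admissible CDF collections.

**Proposition 2 (Complete instruments).**

*(i) Suppose $G^z$ has the form (1), and the values of $(\mu(z),\tau(z))$ cover a set of positive measure in $\mathbb R^{2J}$. Then the instrument is 1-complete.*

*(ii) Suppose each $G^z_j$ is a mixture of two distributions of the form (1), and the values of the $5J$ parameters cover a set of positive measure. Then the instrument is 2-complete.*

*(iii) Let $\mathcal Z=[0,1]$, and fix an integer $k\ge0$. The paths $z\mapsto G^z$ that are $r$-complete for every $r$ form a residual subset of $C^k([0,1],\Lambda^*)$.*

*Proof.* See Appendix A.4.

For example, suppose that in Proposition 1(ii) the log offer is $\mu_j(z)+\tau_j(z)V_j$, censored at the floor and cap. If $(\mu(z),\tau(z))$ ranges over any open set, demand is identified without knowledge of $\mu$, $\tau$, $\beta$, $\varsigma$, $f^*$ or the law of $x^*$.

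### 2.3 Identification of the Joint Offer Distribution

With unrestricted endogeneity, the offer distributions need not be identified even though demand is. To see this, let $J=1$ and $\sup f_1<1$. Let $\chi$ be a polynomial bijection of $[0,1]$ with $\chi'$ close to one. Then $\tilde f_1(p,a)=\chi'(a)f_1(p,\chi(a))$ and $\tilde G^z=\chi^{-1}\circ G^z$ generate the same data for every $z$.

We therefore turn to exogenous offers with an unknown copula. For $A\subseteq[J]$ with $|A|\ge2$, and $l\in\{0,\dots,J\}$, define

$$\Gamma_{A,l}=\partial_Af_l-\sum_{k\in A}\frac{\partial_kf_l\;\partial_{A\setminus k}f_k}{f_k}.$$

**Theorem 3 (Identification of dependent offers).** *Suppose offers are known to be exogenous and the instrument is 2-complete. Suppose also that*

$$\text{for every }A\subseteq[J]\text{ with }|A|\ge2,\text{ some }\Gamma_{A,l}\text{ is not identically zero.} \tag{2}$$

*Then $f$, $C$ and every $G^z$ are nonparametrically identified.*

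*Proof.* See Appendix A.3.

Condition (2) involves only $f$, which is already identified by Theorem 2.

### 2.4 Special Cases

Say that $f$ has the *attraction form* if

$$f_j(p)=\frac{a_j(p_j)}{b_1(p_1)+\dots+b_J(p_J)},\qquad j\in[J], \tag{3}$$

with continuous $a_j>0$ and continuous $b_j$. This is a price version of the general attraction model of Gallego, Ratliff and Shebalov (2015). It includes the multinomial logit.

**Proposition 3.** *Suppose offers are exogenous.*

*(i) Condition (2) holds for the logit with a random outside utility,*

$$f_j(p)=\mathbb E\left[\frac{e^{v_j(p_j)}}{\nu+\sum_ke^{v_k(p_k)}}\right],$$

*whenever $v_j'<0$ for all $j$ and $\nu>0$ is nondegenerate.*

*(ii) If $f$ has the attraction form, data generated by any copula are also generated by $f$ with independent offers.*

*(iii) If $J=2$ and (2) fails, then $f$ has the attraction form.*

*Proof.* See Appendix A.4.

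With two sellers and a 2-complete instrument, there are thus only two possibilities. Either the copula is identified, or dependence cannot be detected at all.

## 3 Estimation

### 3.1 Parametric Models with a Discrete Instrument

Let $\{\mathsf S_\theta:\theta\in\Theta\}$ be a family of structures, with $\Theta\subseteq\mathbb R^d$ open and demand functions $\sigma_\theta$. Call the family *analytic* if, locally in $\theta$, Assumption 2 holds with $\theta$ included among the holomorphic arguments. The offer distributions remain unrestricted in estimation.

**Theorem 4 (Finitely many instrument values).** *Let $\{\mathsf S_\theta\}$ be analytic. Let $\gamma$ be an analytic family with $\Lambda\subseteq\mathbb R^n$ whose weak closure contains all collections of point masses, such as (1). Suppose the true offer distributions are $G^z=\gamma(\lambda_z)$, $z=0,\dots,d$. Then, for almost every $(\lambda_0,\dots,\lambda_d)$, every $\theta$ that rationalizes the data satisfies $\sigma_\theta=\sigma$.*

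*Proof.* See Appendix A.5.

In particular, if the model is correctly specified and distinct parameters give distinct demand functions, the true parameter is globally identified. This gives primitive conditions for the identification assumption of Wu and Xin. The true structure need not belong to the family, so a misspecified demand model is also almost always refutable.

### 3.2 Consistency

Measure the distance between data distributions by

$$\delta(H,H')=\sum_{j\in[J]}\Big(\int_0^1|H_j-H'_j|\,ds+|H_j(1)-H_j'(1)|\Big).$$

Let $\mathcal Z$ be a subset of a Euclidean space, and let $W$ be a probability measure with full support on it. Given first-step estimates $\hat H^z$, let $\hat{\mathsf S}$ minimize

$$\hat Q(\tilde{\mathsf S})=\int\min_{G\in\mathcal G}\delta\big(\hat H^z,H(G,\tilde{\mathsf S})\big)\,dW(z)$$

over a class $\mathbb S$ of structures. Let $\hat\sigma$ be its demand function.

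**Theorem 5 (Consistency).** *Suppose the instrument is 1-complete, $z\mapsto G^z$ is weakly continuous, and $\int\delta(\hat H^z,H^z)\,dW\to_p0$. Suppose $\mathbb S$ contains the true structure and is compact in the pseudometric $\max_{j,R}\|\partial_RK_j-\partial_R\tilde K_j\|_\infty$. Then $\|\hat\sigma-\sigma\|_\infty\to_p0$.*

*Proof.* See Appendix A.5.

## 4 Conclusion

An instrument that shifts offers can identify demand from transaction prices without a parametric selection rule, independent offers or proxies. When offers are exogenous, it can also identify their joint distribution.

The results have limits. They require the joint law of ranks and tastes to be stable across instrument values, and overlap excludes deterministic selection. The genericity in Proposition 2(iii) is topological and does not certify any particular scalar instrument. Finally, analytic continuation is ill-posed. We prove consistency but no rate of convergence, and weak instruments may give very imprecise estimates.

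## Appendix A: Omitted Proofs

We use three standard facts about Banach spaces (Buffoni and Toland, 2003; Mujica, 1986).

- The inverse and implicit function theorems, applied to analytic maps, give analytic solutions.
- A real-analytic function extends locally to a bounded holomorphic function. On a connected domain, it vanishes identically if it vanishes on a nonempty open set.
- A uniformly bounded sequence of holomorphic functions on a ball in a separable space is uniformly Lipschitz on smaller balls. It has a subsequence that converges pointwise to a holomorphic function (Montel's theorem).

### A.1 The Forward Map and Its Inverse

Fix a structure. For $x,b\in[0,1]$ and $\varphi\in C^1$,

$$1\{x\le b\}\varphi(x)=\varphi(b)1\{x\le b\}-\int_0^b\varphi'(t)1\{x\le t\}\,dt.$$

Apply this identity to $f_j(P,U)$ in each price coordinate, with $b_j=s$ and $b_k=1$ for $k\ne j$. Since $P_k\le t$ if and only if $U_k\le G_k(t)$, taking expectations gives

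$$H_j(s)=\sum_{R\subseteq[J]}(-1)^{|R|}\int_{[0,b_R)}(\partial_RK_j)\big(p,G(p)\big)\,dp_R, \tag{A.1}$$

where $p=(p_R,b_{-R})$ and $G(p)=(G_k(p_k))_{k\in[J]}$.

By Assumption 2, the right side is defined for every $G\in\mathbb B^J$ near an admissible collection, whether or not $G$ is monotone. We use it to define

$$\Phi(G)=\big(H_j|_{[0,1)}\big)_j\in\mathbb B^J,\qquad \pi(G)=\big(H_j(1)\big)_j\in\mathbb R^J.$$

**Lemma 1.**

*(i) $\Phi$ and $\pi$ are analytic near every admissible $G$.*

*(ii) For $G\in\mathcal G$, the measures $H_j$ and $G_j$ have the same null sets, and $H_j\le G_j$ setwise.*

*(iii) The map $G\mapsto H(G,\mathsf S)$ is weakly continuous on $\mathcal G$. Hence $\mathcal M(\mathsf S)$ is weakly compact.*

*Proof.* (i) The values of $G$ on $[0,1)$ lie in a compact subset of $O$. By Cauchy's estimates, the Taylor series in $v$ of each integrand in (A.1) at $G+v$ converges uniformly in $p$ for small $\|v\|$. Integrating term by term gives a norm-convergent power series.

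(ii) Assumption 1 gives $f_j(\mathbf e_j,U)\le f_j(P,U)\le1$. For every Borel set $B$, therefore,

$$\int_0^1 1\{q_j(a)\in B\}\,\underline m_j(a)\,da\le H_j(B)\le G_j(B).$$

By overlap, the left side is positive whenever $G_j(B)>0$.

(iii) Weak convergence of $G_j$ implies convergence of $q_j$ almost everywhere. Apply dominated convergence to $\mathbb E[\varphi(P_j)f_j(P,U)]$ for continuous $\varphi$. ∎

Grouping the terms of (A.1) according to whether $j\in R$ gives

$$H_j(s)=\Psi_j(s,G_j(s))-\int_0^s\Psi_{j,t}(t,G_j(t))\,dt. \tag{A.2}$$

Here $\Psi_j(t,a)$ depends on $G$ only through $G_{-j}$, and the subscripts $t$ and $a$ denote partial derivatives. Grouping instead according to whether $k\in R$, for $k\neq j$, shows that $G_k$ enters $H_j(s)$ only through a term $-\int_0^1\Xi_{jk}(s,t,G_k(t))\,dt$. When $G\in\mathcal G$, these functions are

$$\Psi_j(t,a)=\mathbb E\big[f_j((t,P_{-j}),U)\,1\{U_j\le a\}\big],$$

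$$\Xi_{jk}(s,t,a)=\mathbb E\big[\partial_kf_j((t,P_{-k}),U)\,1\{P_j\le s,\ U_k\le a\}\big].$$

**Lemma 2 (Inversion).** *The derivative $D\Phi(G)$ is an isomorphism of $\mathbb B^J$ at every admissible $G$. For each compact interval $I_0\subseteq I$, there is $M<\infty$ such that*

$$\|G-G'\|\le M\|\Phi(G)-\Phi(G')\|$$

*for all $G,G'\in\mathcal G$ whose values on $[0,1)$ lie in $I_0$.*

*Proof. Step 1: The derivative.* Let $G\in\mathcal G$ have values in $I_0$ on $[0,1)$. The two groupings show that $L=D\Phi(G)$ is

$$(Lv)_j(s)=m_j(s)v_j(s)+\int_0^sd_j(t)v_j(t)\,dt-\sum_{k\ne j}\int_0^1\omega_{jk}(s,t)v_k(t)\,dt, \tag{A.3}$$

where

$$m_j(s)=\Psi_{j,a}(s,G_j(s)),\qquad d_j(t)=-\Psi_{j,ta}(t,G_j(t)),\qquad \omega_{jk}(s,t)=\Xi_{jk,a}(s,t,G_k(t)).$$

There are constants $\epsilon>0$ and $\bar d<\infty$, depending only on $I_0$ and the structure, such that

$$m_j\ge\epsilon,\qquad 0\le d_j\le\bar d,\qquad \omega_{jk}\ge0\text{ is nondecreasing in }s,\qquad \sum_{j\ne k}\omega_{jk}(s,t)\le d_k(t). \tag{A.4}$$

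The bound $\bar d$ follows from Assumption 2 and compactness. Each of the other inequalities follows because $\mathbb E[Y1\{U_k\le a\}]$ is nondecreasing in $a$ when $Y\ge0$. For the first, use $f_j(p,U)\ge f_j(\mathbf e_j,U)$ and overlap. For the last, use

$$-\partial_kf_k=\partial_kf_0+\sum_{j\in[J]\setminus k}\partial_kf_j,$$

in which every term on the right is nonnegative.

*Step 2: Every operator satisfying (A.3)–(A.4) is invertible.* Write $L=L_1-L_2$, where $L_1$ consists of the first two terms of (A.3). Put $\kappa_j=d_j/m_j$. The equation $L_1v=y$ has the unique solution

$$v_j=\frac{y_j-\zeta_j}{m_j},\qquad \zeta_j(s)=\int_0^sd_jv_j\,dt=\int_0^s\kappa_j(t)\,e^{-\int_t^s\kappa_j}\,y_j(t)\,dt.$$

Hence $\|L_1^{-1}\|\le2/\epsilon$. Let $\rho=1-e^{-\bar d/\epsilon}<1$. If $y_j$ is nonnegative and nondecreasing, then $0\le\zeta_j\le\rho y_j$, so

$$0\le v_j\le y_j/\epsilon,\qquad \int_0^1d_jv_j\,dt\le\rho\sup y_j. \tag{A.5}$$

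Define $\mathcal A=L_1^{-1}L_2$ and $N(v)=\sum_j\int_0^1d_j|v_j|\,dt$. By (A.4), $y=L_2|v|$ is nonnegative and nondecreasing, and $\sum_j\sup y_j\le N(v)$. By (A.5), $\mathcal A$ preserves nonnegativity, so $|\mathcal Av|\le\mathcal A|v|$, and

$$N(\mathcal Av)\le\rho N(v),\qquad \|\mathcal Av\|\le N(v)/\epsilon.$$

It follows that $\|\mathcal A^n\|\le(J\bar d/\epsilon)\rho^{n-1}$ for $n\ge1$. Thus $L^{-1}=\sum_{n\ge0}\mathcal A^nL_1^{-1}$ exists, and its norm is at most a constant $M$ depending only on $(J,\epsilon,\bar d)$.

*Step 3: The global bound.* We have $\Phi(G)-\Phi(G')=\bar L(G-G')$, where $\bar L$ is the average of $D\Phi$ along the segment from $G'$ to $G$. Averaging preserves (A.3)–(A.4), so Step 2 applies to $\bar L$. ∎

**Lemma 3 (Nearby solutions are distributions).** *Every admissible $G^0$ has a neighborhood in $\mathbb B^J$ with the following property. If $G$ lies in it, and each $H_j$ defined by (A.1) is nonnegative, nondecreasing and right-continuous on $[0,1]$, then $G\in\mathcal G$.*

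*Proof.* Choose a compact interval $I_1\subset O$ that contains the values on $[0,1)$ of all $G$ near $G^0$. Take $I_1\subset(0,1)$ if $I=(0,1)$, and $I_1\supset[0,1]$ otherwise. By overlap and continuity, we can arrange that $\Psi_{j,a}$ is positive and bounded away from zero, and that $\Psi_{j,ta}$ is bounded, on $[0,1]\times I_1$ for all such $G$.

Fix $s<1$. For $s\le t<1$, let $w(t)=\Psi_j(t,G_j(t))-\Psi_j(t,G_j(s))$. The derivative bounds give a bounded Borel function $\kappa$ with

$$\Psi_{j,t}(t,G_j(t))-\Psi_{j,t}(t,G_j(s))=-\kappa(t)w(t).$$

Subtracting (A.2) at $s$ from (A.2) at $t$ yields $w(t)+\int_s^t\kappa w=H_j(t)-H_j(s)$. The unique bounded solution is

$$w(t)=\int_{(s,t]}e^{-\int_x^t\kappa}\,dH_j(x).$$

This is nonnegative and tends to zero as $t\downarrow s$. Hence $G_j$ is nondecreasing and right-continuous on $[0,1)$. If $I=(0,1)$, the proof is complete.

If $I=[0,1]$, the extensions in Assumption 2 for different sets $A$ agree by the identity theorem. The argument above then also covers $t=1$ and gives $G_j\le1$. The identity theorem also gives $\Psi_j(0,0)=0$. Since $\Psi_j(0,G_j(0))=H_j(0)\ge0$, we obtain $G_j(0)\ge0$. ∎

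### A.2 Proofs of Theorems 1 and 2 and Corollary 1

*Proof of Theorem 1.* Tildes denote objects associated with $\tilde{\mathsf S}$. Lemma 1(iii) shows that $E$ is closed, and it gives the claim about the weak closure. It remains to show that $E$ is locally an analytic zero set.

Let $\lambda^0\in E$, with $H(\gamma(\lambda^0),\mathsf S)=H(\tilde G^0,\tilde{\mathsf S})$. By Lemma 1(ii), $\tilde G^0$ has the same atoms as $\gamma(\lambda^0)$, so it is admissible. By Lemmas 1(i) and 2, $\tilde\Phi$ restricted to a neighborhood of $\tilde G^0$ has an analytic inverse. For $\lambda$ near $\lambda^0$, define

$$\tilde G(\lambda)=\tilde\Phi^{-1}\big(\Phi(\gamma(\lambda))\big),\qquad \phi(\lambda)=\sum_j\big(\tilde\pi_j(\tilde G(\lambda))-\pi_j(\gamma(\lambda))\big)^2.$$

The function $\phi$ is analytic. If $\phi(\lambda)=0$, then $\tilde G(\lambda)$ reproduces $H(\gamma(\lambda),\mathsf S)$ on all of $[0,1]$. Lemma 3 gives $\tilde G(\lambda)\in\mathcal G$, so $\lambda\in E$.

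Conversely, suppose $\lambda\in E$ is near $\lambda^0$, with $H(\gamma(\lambda),\mathsf S)=H(G',\tilde{\mathsf S})$. Then $G'$ and $\tilde G^0$ take their values on $[0,1)$ in a compact interval $I_0\subseteq I$ that does not depend on $\lambda$. This is trivial if $I=[0,1]$. If $I=(0,1)$, the masses of $H_j$ at $0$ and $1$ are bounded away from zero near $\lambda^0$, and Lemma 1(ii) transfers the bound to $G'_j$. Lemma 2 now gives

$$\|G'-\tilde G^0\|\le M\|\Phi(\gamma(\lambda))-\Phi(\gamma(\lambda^0))\|. \tag{A.6}$$

So $G'$ lies in the neighborhood on which $\tilde\Phi$ is injective. Hence $G'=\tilde G(\lambda)$ and $\phi(\lambda)=0$. ∎

*Proof of Theorem 2.* Let $\tilde{\mathsf S}$ rationalize the data, and let $\gamma$ be the family in the definition of completeness. The set $E$ contains every $\lambda$ that occurs in the data, so it is not thin. By Theorem 1, $E=\Lambda$.

Fix $p\in\mathcal P$, and let $G^p$ be the collection of point masses at $p_1,\dots,p_J$. It lies in the weak closure of $\gamma(\Lambda)$, so $H(G^p,\mathsf S)=H(\tilde G,\tilde{\mathsf S})$ for some $\tilde G\in\mathcal G$. Lemma 1(ii) forces $\tilde G=G^p$. Equality of market shares then reads $\sigma(p)=\tilde\sigma(p)$. ∎

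*Proof of Corollary 1.* Theorem 2 identifies $f=\sigma$, and hence the structure. Any collection that generates $H^z$ is admissible by Lemma 1(ii), so it equals $G^z$ by Lemma 2. ∎

### A.3 Proof of Theorem 3

Let $(\tilde C,\tilde f)$ have exogenous offers and rationalize the data. Theorem 2 gives $\tilde f=f$. Write $C_T$ for the marginal of $C$ on the coordinates in $T$. We prove $\tilde C_A=C_A$ by induction on $r=|A|$. The case $r=1$ holds because ranks are uniform. Let $r\ge2$, and assume equality for all proper subsets of $A$.

*Step 1: Two-point offers.* Fix $u\in(0,1)^A$, and put $\Delta=\tilde C_A(u)-C_A(u)$. By (2) and continuity, there are an index $l$ and an interior point $p$ with $\Gamma_{A,l}(p)\ne0$. For small $h>0$, consider the offers

$$P_k=p_k-h\,1\{U_k\le u_k\}\quad(k\in A),\qquad P_k=p_k\quad(k\notin A).$$

By 2-completeness and Theorem 1, $(\tilde C,f)$ reproduces the resulting data. By Lemma 1(ii), it does so with the same support points and some probabilities $\tilde u_k=\tilde u_k(h)$ on the low prices. For nonempty $T\subseteq A$, let

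$$x_T=\tilde C_T(\tilde u_T)-C_T(u_T),\qquad x_k=x_{\{k\}}=\tilde u_k-u_k,\qquad \xi=\max_{k\in A}|x_k|.$$

Copulas are 1-Lipschitz in each coordinate. The induction hypothesis therefore gives

$$x_T=O(\xi)\quad(T\subsetneq A),\qquad x_A=\Delta+O(\xi). \tag{A.7}$$

*Step 2: Matching the data.* Expand $f_i(P)$ as a multilinear polynomial in the indicators $1\{U_k\le u_k\}$. The coefficient of $\prod_{k\in T}1\{U_k\le u_k\}$ is a mixed finite difference, equal to $(-h)^{|T|}(\partial_Tf_i+o(1))$ as $h\to0$. Here and below, derivatives are evaluated at $p$.

For each $k\in A$, the two structures give the same probability of buying $k$ at its low price. Hence

$$\sum_{T\subseteq A:\ k\in T}(-h)^{|T|-1}\big(\partial_{T\setminus k}f_k+o(1)\big)x_T=0. \tag{A.8}$$

They also give the same share to $l$, so

$$\sum_{\emptyset\ne T\subseteq A}(-h)^{|T|}\big(\partial_Tf_l+o(1)\big)x_T=0. \tag{A.9}$$

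*Step 3: Eliminating the marginals.* Since $f_k>0$, (A.7) and (A.8) give $\xi=O(h\xi)+O(h^{r-1})$. Thus $\xi=O(h^{r-1})$. The terms of (A.8) with $1<|T|<r$ are then $O(h^r)$, and

$$x_k=-(-h)^{r-1}\Delta\,\frac{\partial_{A\setminus k}f_k}{f_k}+o(h^{r-1}).$$

The terms of (A.9) with $1<|T|<r$ are $O(h^{r+1})$. Substituting for $x_k$ in (A.9) leaves

$$(-h)^r\,\Delta\,\Gamma_{A,l}(p)=o(h^r).$$

Hence $\Delta=0$, which completes the induction. The two structures coincide, and Lemmas 1(ii) and 2 identify each $G^z$. ∎

### A.4 Proofs of Propositions 1–3

*Proof of Proposition 1.* In case (i), $K_j(p,u)=f_j(p)\prod_ku_k$ and $\underline m_j=f_j(\mathbf e_j)>0$.

In case (ii), the CDF $F_k$ of $V_k$ is entire and has a positive derivative on $\mathbb R$. So $F_k^{-1}$ is holomorphic near $(0,1)$. Put $U_k=F_k(V_k)$ and $f(p,u)=\mathbb E[f^*(p,x^*)\mid U=u]$, which inherits Assumption 1. With $\mathcal N$ the standard normal CDF,

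$$K_j(p,(u_A,1_{-A}))=\mathbb E\Big[f_j^*(p,x^*)\prod_{k\in A}\mathcal N\Big(\frac{F_k^{-1}(u_k)-\beta_k(x^*)}{\varsigma_k}\Big)\Big].$$

The function $\mathcal N$ is entire and bounded on horizontal strips, so Assumption 2 follows by dominated convergence. Finally, $\underline m_j(a)=\mathbb E[f_j^*(\mathbf e_j,x^*)\mid U_j=a]>0$. ∎

*Proof of Proposition 2.* (i) and (ii). The family (1) is admissible. It is analytic in $(\mu,\tau)$ because $\ell_j$ is bounded and $F_j$ is holomorphic near every compact interval. Setting $\mu_j=\ell_j(p_j)$ and letting $\tau_j\to0$ gives the point mass at $p_j$. Mixtures with weights in $(0,1)$ likewise form an analytic family whose closure contains all two-point distributions. A set of positive measure is contained in no thin set.

(iii) The inclusion of $\Lambda^*$ in $\mathbb B^J$ is an analytic family with weakly dense image in $\mathcal G$. It suffices to show that the paths whose range lies in a thin set form a meager set.

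Let $X_0$ be a countable dense subset of $X=C^1[0,1]^J$. Take $x,y\in X_0$, a rational $\varrho>\|x-y\|$, and an integer $n\ge1$. Let $\mathcal C(x,y,\varrho,n)$ be the set of paths $g$ with the following two properties:

- $\|g(z)-x\|\le\varrho/2$ for $z\in[0,1/n]$;
- some holomorphic $\phi$ on the complex ball with center $x$ and radius $\varrho$ satisfies $|\phi|\le1$, $|\phi(y)|\ge1/n$, and $\phi\circ g=0$ on $[0,1/n]$.

A path with range in a thin set belongs to one of these countably many sets, as one sees by extending and rescaling the local defining function at $g(0)$. Each set is closed by Montel's theorem. We finish by constructing a dense set of paths that belong to none of them.

Let $\rho_0(z)=z$ and $\rho_i(z)=\exp(-z^{-i})$ for $i\ge1$. As $z\downarrow0$, $\rho_{i+1}=o(\rho_i^c)$ for every $c$. We claim that, if $\chi$ is analytic near $0\in\mathbb C^{m+1}$ and not identically zero, then

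$$|\chi(\rho_0(z),\dots,\rho_m(z))|\ge\rho_m(z)^c\quad\text{for some }c\text{ and all small }z>0. \tag{A.10}$$

This is clear for $m=0$. For $m\ge1$, write $\chi(t)=t_m^b\big(\chi_0(t_0,\dots,t_{m-1})+O(t_m)\big)$ with $\chi_0\not\equiv0$. By induction, $\chi_0$ dominates the remainder along the curve, and (A.10) holds with $c=b+1$.

Now consider paths

$$g(z)=g_0(z)+\sum_{i\ge1}\rho_i(z)w_i,$$

where $g_0$ is a polynomial path, the $w_i$ span a dense subspace of $X$, and $\sum_i\|\rho_i\|_{C^k}\|w_i\|$ is small. Such paths are dense. Suppose $\phi$ is holomorphic near $g(0)$ and $\phi(g(z))=0$ for small $z$. For each $m$, define

$$\chi(t)=\phi\Big(g_0(t_0)+\sum_{i=1}^mt_iw_i\Big).$$

Since $\phi$ is locally Lipschitz, $\chi(\rho_0,\dots,\rho_m)=O(\rho_{m+1})$. By (A.10), $\chi\equiv0$. As $m$ is arbitrary, $\phi$ vanishes on a dense subset of a ball around $g(0)$, and hence identically. So $g$ lies in no $\mathcal C(x,y,\varrho,n)$. ∎

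*Proof of Proposition 3.* (i) Let $y_k=e^{v_k(p_k)}$, $Y=\sum_ky_k$ and $M_n=\mathbb E[(\nu+Y)^{-n}]$. Then $f_k=y_kM_1$, $f_0=1-YM_1$ and $dM_n/dY=-nM_{n+1}$. With $r=|A|$, differentiation gives

$$\Gamma_{A,0}=(-1)^{r+1}\,r!\,Y\Big(M_{r+1}-\frac{M_2M_r}{M_1}\Big)\prod_{k\in A}y_k'.$$

Reweight the law of $\nu$ in proportion to $(\nu+Y)^{-1}$. The expression in large parentheses equals $M_1$ times the covariance of $(\nu+Y)^{-1}$ and $(\nu+Y)^{-(r-1)}$ under this law. It is positive because $\nu$ is nondegenerate and $r\ge2$.

(ii) Let $G_j^s=H_j/H_j(1)$. Wu and Xin's operator sends $G\in\mathcal G$ to the probability measures proportional to

$$dG^s_j(t)\Big/\int f_j(t,p_{-j})\prod_{k\ne j}dG_k(p_k).$$

It is a weakly continuous self-map of the compact convex set $\mathcal G$, so it has a fixed point by the Schauder–Tychonoff theorem. Independent offers with these marginals generate the selected distributions $G^s$.

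It remains to match the shares $\pi_j$. Let $B(p)$ be the denominator of (3). Under any joint law of offers,

$$\pi_j\int\frac{dG^s_j}{a_j}=\mathbb E\Big[\frac1{B(P)}\Big]\quad(j\in[J]),\qquad \sum_j\pi_j\int\frac{b_j}{a_j}\,dG_j^s=1.$$

The first equations determine $\pi$ from $G^s$ up to scale, and the last fixes the scale.

(iii) The equations $\Gamma_{\{1,2\},1}=\Gamma_{\{1,2\},2}=0$ say that

$$\partial_1\partial_2\log f_1=(\partial_2\log f_1)(\partial_1\log f_2)=\partial_1\partial_2\log f_2.$$

Hence $f_1/f_2=a_1(p_1)/a_2(p_2)$ for positive $a_1,a_2$, and we can write $f_j=a_j/B$. Substituting into the first equality gives $\partial_1\partial_2B=0$, which is (3). ∎

### A.5 Proofs of Theorems 4 and 5

*Proof of Theorem 4.* Let $E_\theta$ be the set in Theorem 1 for $\tilde{\mathsf S}=\mathsf S_\theta$, and let $\mathcal E=\{(\theta,\lambda):\lambda\in E_\theta\}$.

Near each point $(\theta^0,\lambda^0)\in\mathcal E$, the set $\mathcal E$ is the zero set of an analytic function $\phi(\theta,\lambda)$. To see this, repeat the proof of Theorem 1, using the implicit function theorem to solve $\Phi_\theta(\tilde G)=\Phi(\gamma(\lambda))$. The derivative bounds in Lemma 3 hold uniformly for $\theta$ near $\theta^0$. Applying Lemma 2 to $\mathsf S_{\theta^0}$ gives (A.6) with the additional term $M\|\Phi_\theta(G')-\Phi_{\theta^0}(G')\|$. By (A.1), this term is $O(\|\theta-\theta^0\|)$, uniformly over $G'$ with values in $I_0$. The rest of the argument is unchanged. Countably many such neighborhoods cover $\mathcal E$.

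Suppose $\sigma_\theta\ne\sigma$. By the proof of Theorem 2, $E_\theta\neq\Lambda$, so $E_\theta$ has empty interior. Hence $\phi(\theta,\cdot)$ vanishes to finite order at each $\lambda\in E_\theta$. There is then a multi-index $\alpha$ with

$$\partial_\lambda^\alpha\phi(\theta,\lambda)=0,\qquad \nabla_\lambda\partial^\alpha_\lambda\phi(\theta,\lambda)\ne0. \tag{A.11}$$

Fix a neighborhood and a multi-index for each $z=0,\dots,d$. Consider the points $(\theta,\lambda_0,\dots,\lambda_d)$ at which every pair $(\theta,\lambda_z)$ satisfies the corresponding condition (A.11). The $d+1$ equations have independent gradients, so these points form a manifold of dimension

$$d+(d+1)n-(d+1)=(d+1)n-1.$$

Its projection onto $\Lambda^{d+1}$ has measure zero. There are countably many such projections, and together they contain every configuration rationalized by some $\theta$ with $\sigma_\theta\neq\sigma$. ∎

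*Proof of Theorem 5.* Define $Q$ as $\hat Q$ with $H^z$ in place of $\hat H^z$. The triangle inequality gives $\sup_{\mathbb S}|\hat Q-Q|\to_p0$. By (A.1), $Q$ is Lipschitz on $\mathbb S$, and so is the demand function $\tilde\sigma_j(p)=\tilde K_j(p,(1,\dots,1))$.

The criterion $Q$ vanishes at the true structure. If $Q(\tilde{\mathsf S})=0$, then $\tilde{\mathsf S}$ rationalizes the data, because the integrand is continuous in $z$ and $W$ has full support. Theorem 2 then gives $\tilde\sigma=\sigma$. For each $c>0$, $Q$ is therefore bounded away from zero on the compact set $\{\tilde{\mathsf S}\in\mathbb S:\|\tilde\sigma-\sigma\|_\infty\ge c\}$. With probability tending to one, $\hat{\mathsf S}$ lies outside this set. ∎
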